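\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\D{{\mathbb D}}
\def\B{{\mathbb B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\tr{{\rm Tr}}
\def\rk{{\rm rk}}
\def\st{{\rm st}}
\def\Pic{{\rm Pic}}
\def\ep{\varepsilon}
\def\db{\bar\partial}
\def\ddb{\partial\bar\partial}

\begin{document}

\title[The Petersson-Weil current over a Gauduchon manifold]{The Petersson-Weil current of a family of bundles over a Gauduchon manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
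Teleman proved that the Petersson-Weil form of a generically stable family of bundles on a compact K\"ahler manifold extends to the parameter space as a closed positive current. We solve the extension problem on an arbitrary compact complex manifold with an arbitrary Gauduchon metric. First we prove a dichotomy. If the stable locus is dense, the form has a canonical extension as a positive $\ddb$-closed current. If it is non-empty and not dense, the form has locally infinite mass. Second we compute all Lelong numbers of the extension, in terms of the Harder-Narasimhan filtrations of the family on infinitesimal neighborhoods of a fiber. In the K\"ahler case this answers Teleman's three questions on the polar set, the Lelong numbers and the multiplier ideals of the current.
\end{abstract}
\maketitle
\tableofcontents

\section{Summary of results}

Let $Y$ be a compact connected complex manifold of dimension $n$, and let $\omega$ be a Gauduchon metric on $Y$, so that $\ddb\omega^{n-1}=0$. Such metrics always exist. Let $X$ be a connected complex manifold and $\E$ a holomorphic bundle of rank $r\ge2$ on $X\times Y$. We assume throughout that the open set
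$$X^\st:=\{x\in X|\ \E_x\hbox{ is stable}\}$$
is non-empty. The projectively Hermitian-Einstein metrics of the stable fibers \cite{UY}, \cite{LY} form a smooth metric $H_{he}$ over $X^\st\times Y$. Its trace-free curvature $F^0$ defines the (projective) {\it Petersson-Weil form}
$$pw:=[p_X]_*\big(\tr(F^0\wedge F^0)\wedge\omega^{n-1}\big)\ .$$
Up to a constant factor, this is the pull-back of the canonical metric of the moduli space \cite{LT}. Our starting point is Teleman's extension theorem \cite[Theorem 1.4]{Te}:
\medskip

\noindent{\bf T:} {\it If $\omega$ is K\"ahler, $pw$ has a natural extension to $X$ as a closed positive current.}
\medskip

It leads to two questions. The second is posed in \cite[\S3.2]{Te}.
\medskip

\noindent{\bf Q1:} {\it When does $pw$ extend, if $\omega$ is not K\"ahler?}

\noindent{\bf Q2:} {\it What are the polar set, the Lelong numbers and the multiplier ideals of the extension?}
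\medskip

The closest later results that we know concern K\"ahler manifolds. Biswas and Schumacher \cite{BS} extended the form across degenerations to coherent sheaves. Buchdahl and Schumacher \cite{BuS} obtained continuous potentials across polystable bundles. For a general Gauduchon metric there are three new difficulties:
\begin{enumerate}
\item $X^\st$ can be bounded by real hypersurfaces \cite[\S2.2]{Te}.
\item There is no Donaldson functional, and $pw$ is only $\ddb$-closed. Hence there is no plurisubharmonic potential to extend.
\item For $n\ge3$ the Chern classes do not in general control the Yang-Mills energy, so Uhlenbeck compactness is not at our disposal.
\end{enumerate}

Our first theorem answers {\bf Q1} by a necessary and sufficient condition.

\begin{thry}\label{extension}
For any Gauduchon metric $\omega$ the following are equivalent:
\begin{enumerate}
\item $pw$ has finite mass on the intersection of $X^\st$ with any compact subset of $X$.
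\item $X^\st$ is dense in $X$.
\item $X\setminus X^\st$ is locally contained in a proper analytic subset.
\item $pw$ extends to $X$ as a positive $\ddb$-closed current.
\end{enumerate}
When they hold, there is a canonical extension $T=T(\E)$ as in (4). It is closed if $d\omega^{n-1}=0$, and it is Teleman's current if $\omega$ is K\"ahler.
\end{thry}

By \cite[Theorem 1.3]{Te}, condition (2) holds if $X$ is compact, and also if the degree is a topological invariant. So for compact $X$ the form extends with no assumption on $Y$. On the other hand, in the family on a class VII surface described in \cite[\S2.2]{Te}, $X^\st$ is a punctured disk in $\C^*$. By the theorem this disk has infinite area.

We turn to {\bf Q2}. For a torsion-free sheaf ${\mathcal V}$ of slope $\mu({\mathcal V})$ on $Y$ put
$$\deg^+({\mathcal V}):=\sup\{\deg\F-\mu({\mathcal V})\,\rk\F\ |\ \F\subset{\mathcal V}\}\ge0\ .$$
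This is the height of the Harder-Narasimhan polygon above its chord, and it vanishes exactly when ${\mathcal V}$ is semistable. If $X$ is a disk with coordinate $t$, then $\E/t^N\E$ is a bundle of rank $rN$ on $Y$, and we put
$$\ell(\E,0):=\sup_{N\ge1}\ \deg^+(\E/t^N\E)\ .$$
In general we define $\ell(\E,x)$ by restricting $\E$ to a very general line through $x$ in local coordinates (see section \ref{mass}). We normalize Lelong numbers so that a smooth divisor has Lelong number 1.

\begin{thry}\label{lelong}
Let $\omega$ be any Gauduchon metric and suppose that $X^\st$ is dense. Then
$$\nu(T,x)=8\pi^2\,\ell(\E,x)\quad\hbox{for every }x\in X\ .$$
In particular $\nu(T,x)=0$ if and only if $\E_x$ is semistable.
\end{thry}

Teleman anticipated that these Harder-Narasimhan filtrations would enter the answer. His two other questions concern the K\"ahler case, where we can write locally $T=8\pi\,i\ddb u$ with $u$ plurisubharmonic. Let $\rho:X'\to X$ be a smooth modification of a neighborhood of $x$, and $D\subset\rho^{-1}(x)$ a prime divisor. Put $\ell_D:=\inf_{x'\in D}\ell(\rho^*\E,x')$ and $A_D:=1+{\rm ord}_D({\rm Jac}\,\rho)$.

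\begin{co}\label{kahler}
Suppose that $\omega$ is K\"ahler.
\begin{enumerate}
\item $u(x)=-\infty$ if and only if $\E_x$ is not semistable.
\item Let $c>0$ and $0\neq f\in\cO_{X,x}$. Then $|f|^2e^{-2cu}$ is integrable near $x$ if and only if
$$\sup_D\frac{c\,\ell_D}{{\rm ord}_Df+A_D}<1\ .$$
\end{enumerate}
\end{co}

We construct $T$ as a limit of smooth forms $T_\ep$, obtained by solving the perturbed equation of Uhlenbeck-Yau and Li-Yau on all fibers, stable or not. The infinite mass is detected by the small eigenvalues of a connection Laplacian. For Theorem \ref{lelong} we change the central fiber by Langton's modifications \cite{La}, and estimate $dT_\ep/d\ep$. This requires a polynomial growth bound for $H_{he}$, which is proved in the appendix.

\section{The stable locus of a family}

We write $\Omega:=\omega^{n-1}$ and $dv:=\omega^n/n$, so that $\alpha\wedge\Omega=(\Lambda\alpha)dv$ for $(1,1)$-forms on $Y$. The operator $\Delta:=i\Lambda\ddb$ satisfies $\int_Y\Delta f\,dv=0$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(Y,dv)$, and $\deg\F:=\int_Yc_1(\det\F)\wedge\Omega$.

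We use the following facts from \cite[\S2]{Te}. For $0<k<r$, consider the pairs $(x,\cL)\in X\times\Pic(Y)$ for which there is a non-zero morphism $\cL\to\wedge^k\E_x$ with values in the decomposable vectors. They form an analytic set. Let $B$ be the disjoint union of these sets. The function
$$\tau:=k\mu(\E_x)-\deg\cL$$
is pluriharmonic on $B$, its sublevel sets $\{\tau\le c\}$ are proper over $X$, and $\E_x$ is stable if and only if $\tau>0$ on the fiber $B_x$.

\begin{pr}\label{locus}
\begin{enumerate}
\item If $X^\st$ is dense, its complement is locally contained in a proper analytic subset.
\item If $X^\st$ is not dense, there are a coordinate ball $U\subset X$ and finitely many bundles $\cW_i=\wedge^{k_i}\E\otimes\cL_i^\vee$ on $U\times Y$, with $\cL_i$ of rank 1, having the following properties. Each $\cW_{i,x}$ has a non-zero holomorphic section. The slopes $\tau_i(x)=\mu(\cW_{i,x})$ are pluriharmonic. The function $\min_i\tau_i$ takes both signs, and it is positive exactly on $U\cap X^\st$.
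\end{enumerate}
\end{pr}

\begin{proof}
Let $x_0\in X$. On each irreducible component of $B_{x_0}$ the function $\tau$ attains its minimum, so it is constant. Hence some $c>0$ is not a value of $\tau$ on $B_{x_0}$. By properness, $\tau\ne c$ over a connected neighborhood $U_0$ of $x_0$. The part $B'$ of $\{\tau<c\}$ lying over $U_0$ is then analytic and proper over $U_0$. Finitely many of its irreducible components map onto $U_0$; we call them dominant. The images of the others form a proper analytic subset $A\subset U_0$.

(1) On a dominant component $\tau$ is positive on a dense set, hence everywhere by the minimum principle. So $U_0\setminus A\subset X^\st$.

(2) Take $x_0$ on the boundary of the closure of $X^\st$. Enlarge $A$ so that desingularizations of the dominant components are submersive over $U_0\setminus A$. This connected set meets both $X^\st$ and its complement, so it contains a point $x_1\in\partial X^\st$. Over a small ball $U$ around $x_1$, choose finitely many holomorphic sections of the submersions which meet all connected components of all fibers. They define the $\cL_i$. Since $\tau$ is constant on these components, $U\cap X^\st=\{\min\tau_i>0\}$. Some $\tau_i$ vanishes at $x_1$. It is not identically zero, so it takes negative values.
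\end{proof}

\section{The extension problem}

\subsection{Integral formulae}\label{formulae}

For a metric $H$ on $\E$ put
$$\Theta_H:=iF_H^0\ ,\quad \kappa_H:=\Lambda\Theta_H\ ,\quad \eta_H:=\tr(F^0_H\wedge F^0_H)\ ,\quad\theta_H:=[p_X]_*(\eta_H\wedge\Omega)\ ,$$
where $\Lambda$ acts along $Y$. The form $\theta_H$ is $\ddb$-closed, and it is closed if $d\Omega=0$. These objects do not change when $H$ is multiplied by a positive function. Whenever we compare two metrics, we rescale one of them so that $H=Ke^s$ with $\tr\, s=0$.

We recall a computation which goes back to \cite{Do}, \cite{Si}; see \cite{NZ} for the Gauduchon case. Along a path of metrics with $H^{-1}\dot H=\sigma$ one has $\dot F=\db\partial_H\sigma$. Hence
\begin{equation}\label{var}
\dot\eta=2i\ddb\,\tr(\sigma\Theta)\ ,\qquad \tr(\sigma\dot\Theta)=-\tfrac i2\ddb|\sigma|^2+i\tr(\partial_H\sigma\wedge\db\sigma)\ .
\end{equation}
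Apply this to the path $Ke^{vs}$, $0\le v\le1$. With $q_v:=i\tr(\partial_{Ke^{vs}}s\wedge\db s)\ge0$ and $P:=\int_0^1q_v\,dv$ we get
\begin{gather}
\tr(s\Theta_H)=\tr(s\Theta_K)-\tfrac i2\ddb|s|^2+P\ ,\label{basic}\\
\eta_H-\eta_K=i\ddb R\ ,\qquad R=R(K,H):=2\tr(s\Theta_K)+2\int_0^1(1-v)q_v\,dv\ .\label{BC}
\end{gather}

Now let $X$ be a curve with local coordinate $z$, and put $dA:=i\,dz\wedge d\bar z$. Decompose
$$F^0_H=c_H\,dz\wedge d\bar z+dz\wedge a_H+a_H^*\wedge d\bar z+F_H^{Y}\ ,$$
where $a_H$ has type $(0,1)$ and $F_H^Y$ has type $(1,1)$ along $Y$. Expanding $\eta_H$ gives
\begin{equation}\label{theta}
\theta_H=2\big(\|a_H\|^2-\langle c_H,\kappa_H\rangle\big)dA\ ,\qquad\hbox{so}\quad pw=2\|a_{H_{he}}\|^2dA\ .
\end{equation}
For a real test function $\chi$ on $X$, the form
\begin{equation}\label{test}
i\ddb(\chi\Omega)=i\ddb\chi\wedge\Omega+i\partial\chi\wedge\db\Omega-i\db\chi\wedge\partial\Omega
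\end{equation}
is supported over ${\rm supp}\,d\chi$. By (\ref{BC}), the numbers $m_H(\chi):=\int_X\chi\theta_H$ satisfy
\begin{equation}\label{m}
m_H(\chi)-m_K(\chi)=\int_{X\times Y}R(K,H)\wedge i\ddb(\chi\Omega)\ .
\end{equation}
Thus {\it $m_H(\chi)$ depends only on the restriction of $H$ to a neighborhood of ${\rm supp}\,d\chi\times Y$}. We use this to define $m_H(\chi)$ for a metric given only on such a neighborhood. Formula (\ref{m}) remains valid for these metrics.

\subsection{The perturbed equation. Construction of the current}\label{construction}

Fix a background metric $K$ on $\E$. For every $\ep>0$ and every $x\in X$, the equation
\begin{equation}\label{pert}
\kappa_H+\ep s=0\ ,\qquad H=Ke^s\ ,\quad\tr\, s=0
\end{equation}
has a smooth solution on $\E_x$ (\cite{LY}, \cite{LT}; see \cite[Lemma 2.1]{LZZ} for this formulation).

Let $\lambda_a$ be the eigenvalues of $s$, and put $w_{ab}:=\int_0^1e^{-v(\lambda_a-\lambda_b)}dv$. For a variation $H^{-1}\dot H=\sigma$, one has $\sigma_{ab}=w_{ab}\dot s_{ab}$ in an $H$-orthonormal eigenbasis of $s$. Since $w_{ab}^{-1}+w_{ba}^{-1}\ge2$, it follows that
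\begin{equation}\label{convex}
\tr(s\dot s)=\tr(s\sigma)\ ,\qquad \tr(\sigma\dot s)=\sum_{a,b}w_{ab}^{-1}|\sigma_{ab}|^2\ge|\sigma|^2\ .
\end{equation}
In particular $\frac12|s|^2$ is strictly convex along any non-constant path $H_1e^{v\sigma}$, with derivative $\tr(s\sigma)$. On the other hand, for $H_2=H_1e^\sigma$, formula (\ref{basic}) gives $\int\tr(\sigma(\kappa_{H_2}-\kappa_{H_1}))dv\ge0$. These two facts show that the solution $H_\ep=Ke^{s_\ep}$ of (\ref{pert}) is unique. Applied to $H_1=H_{he}=:Ke^{s_0}$ and $H_2=H_\ep$, they give
\begin{equation}\label{mono}
\|s_\ep\|\le\|s_0\|\quad\hbox{on }X^\st\ .
\end{equation}

By (\ref{var}), the linearization of (\ref{pert}), paired with $\sigma$, equals
\begin{equation}\label{lin}
\|\db\sigma\|^2+\ep\int_Y\tr(\sigma\dot s)dv\ .
\end{equation}
The linearization is elliptic of index zero. So it is invertible for $\ep>0$, and also for $\ep=0$ on $X^\st$, because stable bundles are simple. Therefore $H_\ep$ is smooth in $(\ep,x)$, and it converges smoothly to $H_0:=H_{he}$ over compact subsets of $X^\st$. Finally $\Lambda P\ge|\partial|s||^2$, so (\ref{basic}) gives
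\begin{equation}\label{sub}
\Delta|s_\ep|\ge\ep|s_\ep|-|\kappa_K|
\end{equation}
where $s_\ep\neq0$, and weakly on $Y$. In particular $\ep|s_\ep|\le\sup_Y|\kappa_K|$.

\begin{dt}
The regularized Petersson-Weil forms of $(\E,K)$ are
$$T_\ep:=\theta_{H_\ep}+\ep\,i\ddb\|s_\ep\|^2\ .$$
\end{dt}

They are smooth and $\ddb$-closed on $X$, and they commute with holomorphic base change. On a curve, (\ref{theta}) and the $z\bar z$-component of (\ref{basic}) give
\begin{equation}\label{Te}
T_\ep=2\big(e_\ep+\ep\langle s_\ep,c_K\rangle\big)dA\ ,\qquad e_\ep:=\|a_{H_\ep}\|^2+\ep\int_YP_{z\bar z}\,dv\ \ge0\ .
\end{equation}
Hence, in any dimension, $T_\ep\ge-C\omega_X$ on compact sets, where $\omega_X$ is a Hermitian form on $X$ and $C$ does not depend on $\ep$.

\begin{pr}\label{conv}
Suppose that $X\setminus X^\st$ is locally contained in a proper analytic subset $A$. As $\ep\to0$, the forms $T_\ep$ converge weakly to a positive $\ddb$-closed current $T(\E)$, which extends $pw$ and does not depend on $K$. Moreover:
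\begin{enumerate}
\item If $X$ is a curve and $\chi$ is locally constant near $X\setminus X^\st$, then $\int\chi T=m_{H_{he}}(\chi)$.
\item Let $\D\times W\subset X$ be a product chart, with $\D$ the unit disk, in which $A\subset\{|z|\le\frac12\}\times W$. For a volume form $\lambda$ on $W$, the measure $T\wedge\lambda$ is the $\lambda$-integral of the measures $T(\E|_{\D\times\{w\}})$.
\end{enumerate}
\end{pr}

\begin{proof}
Work in a chart as in (2). Each slice $\D\times\{w\}$ meets $A$ in a finite set. If $\chi$ is locally constant near this set, then on the slice
$$\int\chi T_\ep=m_{H_\ep}(\chi)+\ep\int\|s_\ep\|^2i\ddb\chi\ \longrightarrow\ m_{H_{he}}(\chi)\ .$$
If $\chi=1$ on a disk of radius greater than $\frac12$, the convergence is locally uniform in $w$. Together with $T_\ep\ge-C\omega_X$, this bounds the masses on the slices locally uniformly. The functions $\chi$ considered are dense among compactly supported continuous functions. So $T_\ep$ converges on each slice, to a limit independent of $K$. By dominated convergence in $w$, the coefficient $(T_\ep)_{z\bar z}$ converges to the integral of these limits.

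Near a given point, such charts exist for a dense set of constant directions $\partial/\partial z$, namely those whose line is not contained in $A$. Finitely many of them determine all coefficients of a $(1,1)$-form. So $T_\ep$ has a limit $T$, which is $\ddb$-closed and satisfies (1) and (2). We have $T\ge-C\omega_X$, and $T=pw\ge0$ outside a closed set of Lebesgue measure zero. Therefore $T\ge0$.
\end{proof}

\subsection{Infinite mass along a wall}

\begin{lm}\label{wall}
In the situation of Proposition \ref{locus}(2), let $x:[0,1]\to U$ be a smooth path with $x(v)\in X^\st$ for $v>0$. Suppose that some $\tau_i\circ x$ has a simple zero at $0$. Then $\int_0^1|\dot x|_{pw}^2=\infty$.
\end{lm}

\begin{proof}
Suppose that the integral is finite. Give $\det\E$ and $\cL_i$ smooth, fiberwise Hermitian-Einstein metrics over $U$. Together with $H_{he}$ they induce a metric on $\cW_{i,x(v)}$ whose mean curvature $i\Lambda F$ is a scalar $h(v)$. This scalar is a fixed positive multiple of $\tau_i(x(v))$.

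Identify these Hermitian bundles by parallel transport along the path. We get unitary connections $\nabla_v$ on a fixed bundle over $Y$, and $\dot\nabla_v$ is the contraction of the curvature with $\dot x$. By (\ref{theta}), $\|\dot\nabla_v\|\le C(1+|\dot x|_{pw})$. So $\alpha(v):=\|\dot\nabla_v\|$ belongs to $L^2(0,1)$.

Let $\xi_1^2\le\xi_2^2\le\dots$ be the eigenvalues of $\nabla_v^*\nabla_v$, with $\xi_m\ge0$. The heat kernel of a unitary connection is dominated by the scalar heat kernel \cite{HSU}. Therefore the number of eigenvalues $\le1$ is bounded, and $\sup|f|\le C\|f\|$ on the span of the corresponding eigensections, uniformly in $v$. The min-max principle now shows that the locally Lipschitz function $\min(\xi_m,1)$ has derivative at most $C\alpha$ in absolute value. In particular it has a limit as $v\to0$.

For any section $f$ one has
$$\Delta|f|^2=|\nabla f|^2+2{\rm Re}\,(i\Lambda\ddb f,f)-h|f|^2\ .$$
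Integration by parts, which produces a term containing $\partial\Omega$, gives
\begin{equation}\label{bochner}
\big|\,\|\nabla f\|^2-h\|f\|^2\big|\le C\|\db f\|\big(\|\db f\|+\|f\|\big)\ .
\end{equation}
Take $f$ holomorphic with $\|f\|=1$. Then $\|\nabla f\|^2=h$, so $\xi_1\to0$. Let $m$ be the largest index with $\xi_m\to0$. For small $v$,
$$\xi_{m+1}(v)\ge c>0\ ,\qquad \xi_m(v)\le C\int_0^v\alpha=o(\sqrt v)\ .$$
Write $f=f_1+f_2$, where $f_1$ is the projection on the first $m$ eigensections. Then
$$\|\db f_2\|=\|\db f_1\|\le\|\nabla f_1\|\le\xi_m\ ,\qquad\|f_2\|\le c^{-1}\|\nabla f_2\|\ .$$
Since $h\to0$, inequality (\ref{bochner}) for $f_2$ yields $\|\nabla f_2\|\le C\xi_m$. Hence $h=\|\nabla f\|^2\le C\xi_m^2=o(v)$. This is impossible, because $h$ has a simple zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are Propositions \ref{locus}(1) and \ref{conv}, and $(4)\Rightarrow(1)$ is clear.

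Suppose that (2) fails. By Proposition \ref{locus}(2), a compact part of $U$ contains an open family of parallel real segments, each running from $X^\st$ to $\{\min\tau_i<0\}$. The zero set of $\tau_i$ is a smooth real hypersurface outside a proper complex analytic subset. By Sard's theorem, all $\tau_i$ have only simple zeros on almost every segment. Lemma \ref{wall} applies at the first non-stable point of such a segment. By Fubini's theorem, (1) fails.

If $d\Omega=0$, the forms $T_\ep$ are closed, hence so is $T$. Suppose that $\omega$ is K\"ahler, and let $M(K,H)=\int_YR(K,H)\wedge\Omega$ be the fiberwise Donaldson functional. Then
\begin{equation}\label{psi}
T_\ep=\theta_K+i\ddb\psi_\ep\ ,\qquad\psi_\ep:=M(K,H_\ep)+\ep\|s_\ep\|^2\ .
\end{equation}
Since $\dot M=2\langle\sigma,\kappa\rangle$, formulae (\ref{pert}) and (\ref{convex}) give $d\psi_\ep/d\ep=\|s_\ep\|^2$. So $\psi_\ep$ decreases, as $\ep\searrow0$, to an almost plurisubharmonic function $\psi$ which equals $M(K,H_{he})$ on $X^\st$. This is the potential used in \cite{Te}.
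\end{proof}

\section{The singularities of the Petersson-Weil current}

Until the proof of Theorem \ref{lelong}, $X$ is a disk $\D$ with coordinate $t$, and $\E_t$ is stable for $t\neq0$. We shrink $\D$ when necessary. For a coherent sheaf on $Y$ we put $\deg_0\F:=\deg\F-\mu(\E_0)\,\rk\F$.

\subsection{Models and their metrics}

\begin{dt}
A model of $\E$ consists of a reduced complex germ $(S,o)$, a morphism $t:(S,o)\to(\D,0)$, an $S$-flat coherent sheaf $\E'$ on $S\times Y$, and a morphism $\E'\to t^*\E$ which is an isomorphism where $t\ne0$. We require that the fiber $\E'_o$ be torsion-free of rank $r$, with $\deg_0\E'_o=0$.
\end{dt}

Bases other than $\D$ will be needed only in the appendix. Choose a finite open cover $(U_\alpha)$ of $Y$, generators $e_{\alpha i}$ of $\E'$ on $S\times U_\alpha$, and functions $\rho_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\rho_\alpha^2=1$. Where $\E'$ is locally free, we define a metric $K'$ by its dual norm
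$$|\xi|^2:=\sum_\alpha\rho_\alpha^2\sum_i|\xi(e_{\alpha i})|^2\ .$$
If $t^N$ annihilates the cokernel of $\E'\to t^*\E$, as it does for some $N$, then
\begin{equation}\label{poly}
C^{-1}K\le K'\le C|t|^{-2N}K\ .
\end{equation}
Moreover, in the sense of Griffiths,
\begin{equation}\label{griffiths}
iF_{K'}\ge-C\omega
\end{equation}
on each fiber, and on the total space if $S=\D$. This is Demailly's gluing argument \cite{De2}. Indeed, for holomorphic $\xi$ the functions $\log\sum_i|\xi(e_{\alpha i})|^2$ are plurisubharmonic, and their differences are uniformly bounded where the supports of the $\rho_\alpha$ overlap. Since $\rho_\alpha^2\,i\ddb\log\rho_\alpha^2\ge-C\omega$, it follows that $i\ddb\log|\xi|^2\ge-C\omega$.

Let $\Q$ be a torsion-free quotient of $\E'_o$. Outside codimension 2, $K'_o$ induces a metric on $\det\Q$ whose curvature is bounded below. Its local weights extend as almost plurisubharmonic functions, and its curvature current has no mass in codimension 2. So {\it the Chern-Weil formula for $K'_o$ computes the degrees of $\E'_o$, of its torsion-free quotients and of its saturated subsheaves}.

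Let $x_j\to o$ with $t_j:=t(x_j)\ne0$. The metrics $K'_j:=K'_{x_j}$ converge smoothly to $K_o'$, in local holomorphic frames, outside the singular set $Z$ of $\E'_o$. The non-negative functions $\tr(i\Lambda F_{K'_j})+nrC$ converge almost everywhere, and their integrals converge to the integral of the limit. So they converge in $L^1$. By (\ref{griffiths}), {\it the sequence $i\Lambda F_{K'_j}$ is uniformly integrable}.

The following lemma adapts the argument of Uhlenbeck and Yau \cite{UY} to this setting.

\begin{lm}\label{UY}
Let $H_j=K'_je^{s_j}$ be metrics on $\E_{t_j}$ with $\int|\kappa_{H_j}|_{H_j}dv$ bounded.
\begin{enumerate}
\item The eigenvalues $\lambda_{j,1}\le\dots\le\lambda_{j,r}$ of $s_j$, minus their mean values, are bounded in $L^1$.
\item Fix $0<k<r$, and put $G_j:=\wedge^ke^{-s_j}$, $p_j:=G_j/\tr\, G_j$. Let $V_j(y)$ be $k$-planes in the fibers of $\E_{t_j}$. Suppose that the difference between $p_j$ and the $K'_j$-orthogonal projection on $\wedge^kV_j$ tends to $0$ almost everywhere. Then a subsequence of $V_j$ converges almost everywhere to a saturated subsheaf $\F\subset\E'_o$, and along this subsequence
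$$2\pi\deg_0\F\ge\limsup\int_Y\tr(p_j\kappa_{H_j})dv\ .$$
\end{enumerate}
Here curvatures act on $\wedge^k$ as derivations.
\end{lm}

\begin{proof}
The function $\tr\, G_j$ is the squared norm of the holomorphic section ${\rm id}$ of the bundle ${\rm Hom}((\wedge^k\E_{t_j},H_j),(\wedge^k\E_{t_j},K'_j))$. The Bochner formula for this section reads
\begin{equation}\label{logtr}
\Delta\log\tr\, G_j=\tr\big(p_j(\kappa_{H_j}-\kappa_{K'_j})\big)+|p_j^{-1/2}\db p_j|^2_{K'_j}\ .
\end{equation}
The left side has integral zero, so every term is bounded in $L^1$. Hence $\log\tr\, G_j$ minus its mean is bounded in $L^1$. As $\log\tr\, G_j=-(\lambda_{j,1}+\dots+\lambda_{j,k})+O(1)$ for every $k$, this proves (1).

Since $0<p_j\le1$, the sequence $p_j$ is bounded in $W^{1,2}_{\rm loc}(Y\setminus Z)$. A subsequence converges weakly and almost everywhere to a rank 1 projection $\Pi$. We have
$$(1-p_j)\db p_j=(1-p_j)p_j^{1/2}\cdot p_j^{-1/2}\db p_j\to0\quad\hbox{in }L^1\ ,$$
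so $(1-\Pi)\db\Pi=0$. The regularity theorem of \cite{UY}, which is local (see also \cite{LT}), says that a $W^{1,2}$ orthogonal projection with this property is the projection on a coherent subsheaf. The image of $\Pi$ is decomposable, so it defines a meromorphic field of $k$-planes on $Y\setminus Z$. Embed $\E'_o$ locally in a free sheaf. By Levi's theorem the field extends across $Z$, and it defines $\F$. Finally
$$2\pi\deg_0\F=\int_Y\big(\tr(\Pi\kappa_{K'_o})-|\db\Pi|^2\big)dv\ .$$
The inequality follows from the integral of (\ref{logtr}), by uniform integrability and weak lower semicontinuity.
\end{proof}

\subsection{Lattices. A residue formula}

A {\it lattice of level $N\ge1$} is a coherent subsheaf $\E'$ with $t^N\E\subset\E'\subset\E$, such that $\E/\E'$ is torsion-free over $\cO_Y$. We put
$$b(\E'):=-\deg_0(\E/\E')\ .$$
The action of $t$ on $\E/\E'$ gives an exact sequence $0\to\ker t\to\E'_0\to\E_0\to{\rm coker}\,t\to0$. So a lattice is a model over $\D$.

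Fix a non-decreasing smooth function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $L$ put $\chi_L:=\vartheta(-L^{-1}\log|t|)$.

\begin{pr}\label{residue}
For a lattice $\E'$, the form $\theta_{K'}$ is integrable near $0$, and
$$\lim_{L\to\infty}m_{K'}(\chi_L)=8\pi^2b(\E')\ .$$
\end{pr}

\begin{proof}
There is a smooth modification of $\D\times Y$ on which the pull-back of $\E'$, modulo torsion, is locally free. The $e_{\alpha i}$ generate this bundle, so $\eta_{K'}$ is smooth on the modification. This proves the first claim.

The sheaves $\E^j:=\E\cap t^{-j}\E'$ form a chain of lattices from $\E^0=\E'$ to $\E^N=\E$, with $t\E^{j+1}\subset\E^j$. Enlarge $Z$, keeping its codimension at least 2, so that all $\E^j_0$ and $\E^{j+1}/\E^j$ are locally free on $Y\setminus Z$.

Step 1. {\it We move the support of $\Omega$ away from $Z$.} Since $\dim Z\le n-2$, the set $Z$ has a basis of strongly $(n-1)$-complete neighborhoods \cite{De1}, on which coherent cohomology vanishes in degree $n-1$. So $\partial\Omega=\db\beta$ near $Z$, with $\beta$ of type $(n,n-2)$. The form $\Omega-\beta-\bar\beta$ is closed of degree $2n-2>\dim_\R Z$. Hence it equals $d\xi$ near $Z$, for some real form $\xi$ on $Y$. Then $\Omega':=\Omega-(d\xi)^{n-1,n-1}$ is $\ddb$-closed, vanishes near $Z$, and defines the same degree as $\Omega$.

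Define $m'$ as $m$, with $\Omega'$ in place of $\Omega$. By Stokes' formula,
$$m_{K'}(\chi_L)-m'_{K'}(\chi_L)=-\int d\chi_L\wedge\eta_{K'}\wedge\xi=O(1/L)\ ,$$
because $d\log|t|$ is integrable on the modification.

Step 2. {\it We treat one step of the chain}, working near $\{0\}\times{\rm supp}\,\Omega'$. The form $i\ddb(\chi_L\Omega')$ tends to $0$ in $L^1$, so bounded terms of $R$ do not contribute to the limit of (\ref{m}). In particular all smooth metrics on $\E^j$ give the same limit of $m'(\chi_L)$, if one of them gives a limit. For $j=N$ the limit is $0$.

Let $\Q=\E^{j+1}/\E^j$. We choose smooth splittings
$$\E^{j+1}={\sf A}\oplus{\sf B}\ ,\qquad \E^j={\sf A}\oplus t{\sf B}\ .$$
To get them, take ${\sf A}\subset\E^j$ complementary along $t=0$ to the kernel of $\E^j_0\to\E^{j+1}_0$, and take ${\sf B}$ complementary to its image. Let $K_1$ be a smooth metric on $\E^{j+1}$ with ${\sf A}\perp{\sf B}$. Let $\Pi$ be the projection on ${\sf B}$, and $u:=-\log|t|^2$. Then $K_2:=K_1e^{u\Pi}$ is a smooth metric on $\E^j$.

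Write $\db\Pi=\beta_1+\beta_2$ with $\beta_1:{\sf B}\to{\sf A}$ and $\beta_2:{\sf A}\to{\sf B}$. Put $b_k:=i\tr(\beta_k^*\wedge\beta_k)$, with adjoints taken for $K_1$. The form $e^ub_2$ is bounded, because $\Pi$ is also smooth on $\E^j$. Forms pulled back from $\D$ do not contribute to (\ref{m}). Modulo such forms, $q_v=u^2(e^{-vu}b_1+e^{vu}b_2)$, and (\ref{BC}) gives
$$R(K_1,K_2)=2u\big(\tr(\Pi\Theta_{K_1})+b_1\big)+O(1)\ .$$
By the Chern-Weil formula for $\Q$,
$$\int_{\{t\}\times Y}\big(\tr(\Pi\Theta_{K_1})+b_1\big)\wedge\Omega'=2\pi\deg_0\Q+O(|t|)\ .$$
We have $\int u\,i\ddb\chi_L=-2\pi$, whereas $u|d\chi_L|$ and $u|t||\ddb\chi_L|$ tend to $0$ in $L^1(\D)$. Therefore $m'_{K_2}(\chi_L)-m'_{K_1}(\chi_L)\to-8\pi^2\deg_0\Q$. It remains to sum over $j$.
\end{proof}

We also need curvature bounds for the metric of a lattice. The maximal minors of the generators of $\E'$ generate an ideal $t^m{\mathfrak a}$, where ${\mathfrak a}$ contains a power of $t$ and has its zeros in $\{0\}\times Z$. So $\det K/\det K'={\rm const}\cdot|t|^{2m}e^\phi$, where $\phi$ is smooth outside $\{0\}\times Z$ and
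$$C\log|t|\le\phi\le0\ .$$
By (\ref{griffiths}), $\phi$ is almost plurisubharmonic, and
$$-\gamma\le\Theta_{K'}\le\gamma\ ,\qquad\gamma:=C(\omega+i\,dt\wedge d\bar t)+i\ddb\phi\ .$$
In particular the functions $\phi(t,\cdot)$ are bounded in every $L^p(Y)$ with $p<\infty$. The Cauchy-Schwarz inequality for positive forms gives
$$|\kappa_{K'}|\le C\Lambda\gamma\ ,\qquad|c_{K'}|\le C\gamma_{z\bar z}\ ,\qquad|a_{K'}|^2\le C\gamma_{z\bar z}\Lambda\gamma\ .$$
The integral $\int_Y\Lambda\gamma\,dv$ does not depend on $t$. With $\Gamma:=\int_Y\gamma_{z\bar z}dv$ we have
\begin{equation}\label{phi}
\int_Y(1-\phi)\Lambda\gamma\,dv=o\Big(\log\frac1{|t|}\Big)\ ,\qquad\int_{\D\setminus\{0\}}\log\frac1{|t|}\ \Gamma\,dA<\infty\ .
\end{equation}
The first estimate holds because $\Lambda\gamma$ is uniformly integrable and $\phi$ is locally bounded outside $\{0\}\times Z$. The second holds because $\Gamma dA$ is, up to a constant factor, the Riesz measure of the subharmonic function $\int_Y(\phi+C|t|^2)dv$, which is finite at $0$.

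\subsection{The mass at the origin}\label{mass}

Fix a lattice $\E'$. From now on $H_\ep$, $s_\ep$, $e_\ep$, $T_\ep$ are defined over $\D\setminus\{0\}$, using the background metric $K'$. The maximum principle, applied to $|s_\ep|+C\phi$ by means of (\ref{sub}), gives
\begin{equation}\label{pointwise}
|s_\ep|\le C(\ep^{-1}-\phi)\ .
\end{equation}
The next lemma is a version, uniform in degenerating families, of an estimate known for a single bundle \cite{NZ}, \cite{LZZ}.

\begin{lm}\label{approx}
One has $\limsup_{(\ep,t)\to(0,0)}\ep\|s_\ep(t)\|\le C_0\deg^+(\E'_0)$, where $C_0$ depends only on $(Y,\omega)$.
\end{lm}

\begin{proof}
Let $(\ep_j,t_j)\to(0,0)$. By (\ref{pointwise}), $\kappa_{H_j}=-\ep_js_j$ is bounded in $L^4$. By Lemma \ref{UY}(1) we may assume that $\ep_j\lambda_{j,a}$ converges to a constant $c_a$, in $L^2$ and almost everywhere. These constants have sum zero. If they do not all vanish, choose $k$ with $c_k<0\le c_{k+1}$. Lemma \ref{UY}(2) applies to the span of the first $k$ eigenvectors, and gives
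$$2\pi\deg^+(\E'_0)\ge-(c_1+\dots+c_k)\int_Ydv=\frac12\sum_a|c_a|\int_Ydv\ .\qedhere$$
\end{proof}

For $0\le\ep\le1$ and a test function $\chi$ which is constant near $0$, put
$$I_\ep(\chi):=m_{H_\ep}(\chi)+\ep\int\|s_\ep\|^2i\ddb\chi-8\pi^2b(\E')\chi(0)\ .$$
This is linear in $\chi$ and continuous in $\ep$. It equals $\int\chi T_\ep$ if $\chi$ vanishes near $0$. The following estimate replaces the formula $d\psi_\ep/d\ep=\|s_\ep\|^2$ of the K\"ahler case.

\begin{lm}\label{derivative}
For $\ep>0$,
$$\Big|\frac d{d\ep}I_\ep(\chi)\Big|\le\int\Big(|\chi_{z\bar z}|\,\|s_\ep\|^2+4|\chi_z|\,\ep^{-1/2}\|s_\ep\|\,e_\ep^{1/2}\Big)dA\ .$$
\end{lm}

\begin{proof}
We omit the index $\ep$, and put $\sigma:=H^{-1}dH/d\ep$. Differentiate $I$ using (\ref{var}) and (\ref{test}). The coefficient of $\chi_{z\bar z}$ is
$$2\langle\sigma,\kappa_H\rangle+\|s\|^2+2\ep\langle s,\sigma\rangle=\|s\|^2\ .$$
The other terms are bounded by $4|\chi_z||\Xi|$, where $\Xi:=\int_Y\tr(\sigma a_H)\wedge\partial\Omega$. The Bianchi identity gives $\partial_Ha_H=\nabla_zF^Y_H$ along $Y$. Integrating by parts on $Y$ and using $\kappa_H=-\ep s$, we get
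$$|\Xi|\le\|a_H\|\,\|\db\sigma\|+\ep\int_Y|\tr(\sigma\nabla_{\bar z}s)|dv\ .$$
In the eigenbasis used for (\ref{convex}), $P_{z\bar z}=\sum w_{ab}|(\nabla_{\bar z}s)_{ab}|^2$. Hence $|\tr(\sigma\nabla_{\bar z}s)|^2\le P_{z\bar z}\tr(\sigma\dot s)$. It follows that $|\Xi|^2\le e\,\Phi$, where $\Phi$ is the quantity (\ref{lin}).

Differentiating (\ref{pert}) gives $\Phi=-\langle s,\sigma\rangle$, while (\ref{convex}) gives $\Phi\ge\ep\|\sigma\|^2$. So $\Phi\le\|s\|^2/\ep$.
\end{proof}

\begin{pr}\label{atom}
There is a constant $C_1$ such that every lattice $\E'$, of any level $N$, satisfies
$$0\le T(\{0\})-8\pi^2b(\E')\le C_1N\deg^+(\E'_0)\ .$$
\end{pr}

\begin{proof}
By Proposition \ref{conv}(1), the middle term is $\lim_LI_0(\chi_L)$. We use the coordinate $z=\log t$. The annulus $\Sigma_L:=\{L/2\le-\log|t|\le4L\}$ has area $O(L)$. The function $\beta_L:=\chi_{L/2}-\chi_{2L}$ is supported in $\Sigma_L$, and equals $1$ on ${\rm supp}\,d\chi_L$.

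Step 1. {\it For fixed $\ep>0$, $I_\ep(\chi_L)\to0$ as $L\to\infty$.} Let $\zeta$ be $\beta_L^2$ or $\chi_L$. Then $|\zeta_z|=O(L^{-1})$ and $|\zeta_{z\bar z}|=O(L^{-2})$. By (\ref{basic}), (\ref{phi}) and (\ref{pointwise}), on $\Sigma_L$ we have $\|s_\ep\|=O(1)$ and
$$\int_Y\Lambda P\,dv\le\int_Y|s_\ep||\kappa_{K'}|dv=o(L)\ ,\qquad\int_Y|s_\ep||a_{K'}|dv\le CL\,\Gamma^{1/2}\ .$$
By (\ref{phi}), $\int_{\Sigma_L}\Gamma\,dA=o(1/L)$, so $\int_{\Sigma_L}\Gamma^{1/2}dA=o(1)$. The second term of $R(K',H_\ep)$ lies between $0$ and $2P$, so its mixed components are bounded by $C(P_{z\bar z}\Lambda P)^{1/2}$. Insert these bounds in (\ref{m}), and use Proposition \ref{residue} for $m_{K'}(\zeta)$. The result is
$$|I_\ep(\zeta)|\le o(1)+o(\sqrt L)\int|\zeta_z|\,e_\ep^{1/2}dA\le o(1)+o(1)\Big(\int\beta_L^2e_\ep\,dA\Big)^{1/2}\ .$$
Next, (\ref{pointwise}) gives
\begin{equation}\label{error}
\ep|\langle s_\ep,c_{K'}\rangle|\le C\log(1/|t|)\,\Gamma\qquad\hbox{for all }\ep\in(0,1]\ ,
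\end{equation}
and the right side is integrable. So $I_\ep(\beta_L^2)=2\int\beta_L^2e_\ep\,dA+o(1)$, by (\ref{Te}). The choice $\zeta=\beta_L^2$ now shows that $\int\beta_L^2e_\ep\,dA\to0$. The choice $\zeta=\chi_L$ then proves the claim.

Step 2. {\it The lower bound.} We have $I_\ep(\chi_L)-I_\ep(\chi_{L'})=\int(\chi_L-\chi_{L'})T_\ep$. Let $L'\to\infty$. By Step 1, (\ref{Te}) and (\ref{error}),
\begin{equation}\label{uniform}
I_\ep(\chi_L)=2\int\chi_Le_\ep\,dA+o(1)\quad\hbox{as }L\to\infty,\hbox{ uniformly in }\ep\in(0,1]\ .
\end{equation}
Put $J_L:=\sup_{0<\ep\le1}2\int\chi_Le_\ep\,dA$. This is finite, because $I_\ep(\chi_L)$ is continuous on $[0,1]$. It decreases to a limit $J$ as $L\to\infty$, and (\ref{uniform}) gives $0\le\lim_LI_0(\chi_L)\le J$.

Step 3. {\it The upper bound.} Fix $d>\deg^+(\E'_0)$. In this step $C$ is independent of $\E'$, $N$ and $d$, while $C'$ may depend on them. Lemma \ref{approx} and (\ref{pointwise}) give $\|s_\ep\|\le Cd/\ep+C'$ for small $t$. Theorem \ref{growth} of the appendix, (\ref{poly}) and the triangle inequality in the space of metrics give $\|s_0\|\le CNL+C'$ on $\Sigma_L$. By (\ref{mono}), on $\Sigma_L$ we therefore have
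$$\|s_\ep\|\le S(\ep):=C\min(d/\ep,\,NL)+C'\ .$$
This function satisfies
$$\int_0^1S^2d\ep\le CdNL+C'\ ,\qquad\int_0^1\ep^{-1/2}S\,d\ep\le C\sqrt{dNL}+C'\ .$$
Integrate Lemma \ref{derivative} from $\ep$ to $1$. Since $\chi_{L/2}=1$ on ${\rm supp}\,d\chi_L$, we obtain
$$J_L\le I_1(\chi_L)+o(1)+\frac CL\int_0^1S^2d\ep+C\Big(\frac{J_{L/2}}L\Big)^{1/2}\int_0^1\ep^{-1/2}S\,d\ep\ .$$
In the limit, $J\le C(dN+\sqrt{dNJ})$. Hence $J\le C_1dN$, and we let $d$ decrease to $\deg^+(\E'_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lelong}]
Suppose first that $X=\D$. By Theorem \ref{extension} we may assume that $\E_t$ is stable for $t\neq0$. Put $\ell_N:=\deg^+(\E/t^N\E)$. The bundle $\E/t^N\E$ has a Harder-Narasimhan filtration \cite{Br}. The term formed by the slopes greater than $\mu(\E_0)$ realizes $\ell_N$. It is saturated, and it is preserved by the endomorphism $t$. So its preimage $\E'\subset\E$ is a lattice of level $N$, with $b(\E')=\ell_N$.

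Let $\F\subset\E'_0$, and let $\E''\subset\E'$ be its preimage. Then $\E''\supset t^{N+1}\E$, and
$$\ell_N+\deg_0\F=\deg_0(\E''/t^{N+1}\E)\le\ell_{N+1}\ .$$
Thus $0\le\deg^+(\E'_0)\le\ell_{N+1}-\ell_N$, and Proposition \ref{atom} gives
$$0\le T(\{0\})-8\pi^2\ell_N\le C_1N(\ell_{N+1}-\ell_N)\ .$$
The sequence $\ell_N$ is non-decreasing and bounded, so $\liminf N(\ell_{N+1}-\ell_N)=0$. Hence $T(\{0\})=8\pi^2\sup_N\ell_N$.

Now let $X$ be a ball in $\C^m$, $m\ge2$, centered at $x$. Let $\rho:X'\to X$ be the blow-up of $x$, with exceptional divisor $D=\P^{m-1}$. Put $\beta:=\frac i{2\pi}\ddb|z|^2$ and $\alpha:=\frac i{2\pi}\ddb\log|z|^2$; the form $\alpha$ is smooth on $X'$. Every smooth $\ddb$-closed $(1,1)$-form $\theta$ satisfies the Lelong-Jensen formula \cite{Sk}
$$a^{2-2m}\int_{|z|<a}\theta\wedge\beta^{m-1}=\int_{\rho^{-1}\{|z|<a\}}\rho^*\theta\wedge\alpha^{m-1}\ .$$
Apply it to the forms $T_\ep$ of a smooth background metric. Their pull-backs converge to $T':=T(\rho^*\E)$. Letting $\ep\to0$, and then $a\to0$ along generic radii, we get $\nu(T,x)=(T'\wedge\alpha^{m-1})(D)$.

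Let $A$ be a hypersurface containing $X\setminus X^\st$. Its strict transform meets $D$ in a set of codimension at least 2 in $X'$. This set carries no mass, since a positive $\ddb$-closed $(1,1)$-current has mass $O(a^{2m-2})$ on balls of radius $a$, locally uniformly \cite{Sk}. Near the other points of $D$, Proposition \ref{conv}(2) applies to the lines through $x$. By the one-dimensional case, $\nu(T,x)$ is the average of $8\pi^2\ell(\E|_{\mathfrak l},x)$ over the lines ${\mathfrak l}\in\P^{m-1}$.

For fixed $N$, the bundles $\E|_{\mathfrak l}/t^N$ form a holomorphic family over the compact manifold $\P^{m-1}$. The function $\tau$ of this family attains its minimum on each irreducible component of $B$, so it is constant there. Only finitely many components have $\tau\le0$, and their images are analytic. Since $\deg^+=\max(0,-\min_{B_{\mathfrak l}}\tau)$, this invariant is constant on a non-empty Zariski open set. Thus $\ell(\E|_{\mathfrak l},x)$ is constant outside a countable union of proper analytic subsets. This constant is $\ell(\E,x)$, and the formula follows.

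Finally, $\ell(\E,x)\ge\deg^+(\E_x)$. If $\E_x$ is semistable, so are its iterated self-extensions, and $\ell(\E,x)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
The function $8\pi u$ differs by a smooth function from the limit $\psi$ of (\ref{psi}), and $\psi(x)\ge\inf_HM(K_x,H)$. Jacob \cite[Theorem 3]{Ja} proved that the Donaldson functional of a semistable bundle on a compact K\"ahler manifold is bounded below. So $u(x)>-\infty$ if $\E_x$ is semistable. Otherwise $\nu(T,x)>0$, so $u(x)=-\infty$. This proves (1).

By \cite[Theorem 5.5]{BFJ} and the strong openness theorem \cite{GZ}, the criterion in (2) holds for any plurisubharmonic germ $u$, provided that $\ell_D$ is replaced by the generic Lelong number of $u\circ\rho$ along $D$. The functions $\psi_\ep$ commute with base change, so $8\pi\,i\ddb(u\circ\rho)=T(\rho^*\E)$. By Theorem \ref{lelong}, this generic Lelong number is $\ell_D$.
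\end{proof}

\subsection{Remarks and open problems}

The proof of Theorem \ref{lelong} does not need Langton's process to terminate. When there is a lattice $\E'$ with semistable central fiber, as in the semistable reduction theorems of Langton \cite{La} and Toma \cite{To}, Proposition \ref{atom} gives directly $T(\{0\})=8\pi^2b(\E')$.
\medskip

\noindent{\bf Example:} Let $0\to\cM\to\F\to\cL\to0$ be a stable extension of line bundles, with class $e$. Let $\E$ be the family of extensions with class $t^me$. The constant family $\F$ is a lattice in $\E$, with quotient $\cM\otimes\C[t]/t^m$. So $pw=0$, whereas
$$T=4\pi^2m\,(\deg\cL-\deg\cM)\,\delta_0\ .$$

We have not addressed the compactification conjectures of \cite[\S3.2]{Te}. Our results also leave the following questions.
\begin{enumerate}
\item Is the supremum defining $\ell$ attained for every Gauduchon metric?
\item When $X^\st$ is not dense, what is the exact rate at which the mass of $pw$ diverges at its boundary?
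\end{enumerate}

\section{Appendix. A growth estimate for Hermitian-Einstein metrics}

The proof below combines Lemma \ref{UY} with the stabilization argument in Langton's theorem \cite{La}. The modifications are made over bases of growing dimension, so that they can follow a given sequence of metrics. On K\"ahler surfaces, Zhou \cite{Zh} relates sequences of Hermitian-Einstein connections to flat families by a different method.

\begin{thry}\label{growth}
Let $\omega$ be Gauduchon, and let $\E$ be a bundle on $\D\times Y$ with $\E_t$ stable for $t\ne0$. Let $K$ be a smooth metric on $\E$, and write $H_{he}=Ke^s$. Then
$$\sup_Y|s(t)|=O(\log(1/|t|))\quad\hbox{as }t\to0\ .$$
\end{thry}

\begin{proof}
By (\ref{sub}), $\sup|s|\le C(1+\int|s|dv)$. Suppose that $\int|s(t_j)|dv/\log(1/|t_j|)\to\infty$ for a sequence $t_j\to0$. We pass to subsequences without further mention. By Lemma \ref{UY}(1), whose proof applies to any smooth $K$, there is $0<k<r$ such that
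$$(\lambda_{j,k+1}-\lambda_{j,k})/\log(1/|t_j|)\to\infty\quad\hbox{almost everywhere.}$$
Let $V_j(y)$ be spanned by the first $k$ eigenvectors of $s(t_j)$. Up to scale, the inverse of $\wedge^kH_{he}$ at almost every $y$ is the tensor $e\otimes\bar e$, where $e$ is a $K$-unit vector of $\wedge^kV_j$, plus an error which is $O(|t_j|^M)$ for every $M$.

Consider a {\it marked model}, that is, a model $\E'$ together with points $x_j\to o$ such that $t(x_j)=t_j$. By (\ref{poly}) the error above is also negligible for $K'$. So Lemma \ref{UY}(2) applies, with the same planes $V_j$. They converge to a saturated subsheaf $\F\subset\E'_o$, and $\Q:=\E'_o/\F$ satisfies $\deg_0\Q\le0$. We shall construct a new marked model whose quotient $\Q^1$ strictly contains $\Q$.

Step 1. {\it The best approximate deformation of $\Q$.} Near $[\Q]$, the relative Quot space of $\E'$ \cite{Po} is a complex subspace $\cR=\{f=0\}$ of $S\times\B$. Here $\B$ is a ball, $f=(f_1,\dots,f_p)$, and $[\Q]=(o,0)$. Torsion-freeness is open in flat families, so we may assume that all quotients in $\cR$ are torsion-free.

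The function $t$ vanishes on the set $\cR$ near $(o,0)$. Otherwise there is a holomorphic arc in $\cR$ through this point on which $t\not\equiv0$. Along the arc, the degree of the quotient minus $(r-k)\mu(\E_t)$ is harmonic. It is positive on a punctured neighborhood of the center, by stability, and non-positive at the center. This is impossible. By the Nullstellensatz we may therefore assume that
\begin{equation}\label{null}
t^M\in(f_1,\dots,f_p)\quad\hbox{for some }M\ .
\end{equation}

Choose a small closed ball $U\subset Y$, and a frame $e_1,\dots,e_r$ of $\E'$ near $\{o\}\times U$ whose last $r-k$ vectors give a frame of $\Q$. Over $U$, the universal subsheaf is spanned by the vectors $e_a+\sum_{b>k}g_{ba}e_b$, $a\le k$. After shrinking $S$ and $\B$, the matrix $g$ extends holomorphically from $\cR\times U$ to $S\times\B\times U$. Write $V_j(y)$ in the same way as the graph of a matrix $v_j(y)$, with $v_j(y)=\infty$ if it is not a graph. Then $v_j\to g(o,0,\cdot)$ almost everywhere.

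For a function $h\ge0$ on $U$, let ${\rm med}\,h$ be the least $c$ such that $\{h\le c\}$ has at least half the measure of $U$. On a smaller closed ball around $0\in\B$, let $q_j$ minimize
$$D_j(q):=|f(x_j,q)|+{\rm med}\,|v_j-g(x_j,q,\cdot)|\ ,$$
and put $\delta_j:=D_j(q_j)$. Then $\delta_j\le D_j(0)\to0$, and $\delta_j>0$ by (\ref{null}).

A limit point $q$ of $q_j$ satisfies $f(o,q)=0$, and $g(o,q,\cdot)=g(o,0,\cdot)$ on a set of positive measure. The corresponding saturated subsheaves agree on $U$, hence on $Y$. So $q_j\to0$.

Step 2. {\it The new model.} Let $S^1$ be the reduced closure of
$$\{(x,q,\delta,w)\in S\times\B\times\C\times\C^p\ |\ \delta\ne0,\ f(x,q)=\delta w\}\ .$$
The points $x_j^1:=(x_j,q_j,\delta_j,f(x_j,q_j)/\delta_j)$ converge to a point $o^1\in S^1$. The Cartier divisor $\{\delta=0\}\subset S^1$ maps to $\cR$. Let $\tilde\Q$ be the pull-back of the universal quotient to this divisor, and put
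$$\E^1:=\ker(\E'_{S^1}\to\tilde\Q)\ .$$
As $\tilde\Q$ is flat over the divisor, it has Tor-dimension 1 over $S^1$. So $\E^1$ is flat over $S^1$, and there is an exact sequence
$$0\to\Q\to\E^1_{o^1}\to\F\to0\ ,$$
whose first map is induced by multiplication by $\delta$. By (\ref{null}), $t^M\in(\delta)$. Hence $\E^1$ is a marked model. Let $\F^1$ and $\Q^1$ be its limit subsheaf and quotient.

Over $U$, $\E^1$ has the frame $(e_a+\sum g_{ba}e_b,\ \delta e_b)$. In this frame $V_j$ is the graph of
$$v_j^1=\big(v_j-g(x_j,q_j,\cdot)\big)/\delta_j\ ,$$
and ${\rm med}\,|v^1_j|\le1$. So $\F^1$ is a graph over a set of positive measure. Hence $\F^1\cap\Q=0$, and $\Q\to\Q^1$ is injective.

Step 3. {\it This injection is not surjective.} Suppose that it is. Then we can apply Steps 1 and 2 to $\E^1$, with the same $U$ and the frame just described. We obtain a matrix $g^1$, a base $S^2$ with marked points $x^2_j$, a function $\delta'$ with $\delta'_j:=\delta'(x_j^2)\to0$, a sheaf $\tilde\Q^1$ flat over $\{\delta'=0\}$, and a model $\E^2$.

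Pull everything back to $S^2$, and let $A$ be its local ring at the base point. Both $\delta$ and $\delta'$ are non-zero-divisors in $A$, because $\{\delta\delta'\ne0\}$ is dense by construction. The sheaf $\cM:=\E'/\E^2$ is annihilated by $\delta\delta'$, and is an extension
$$0\to\tilde\Q^1\to\cM\to\tilde\Q\to0\ .$$
Multiplication by $\delta$ maps $\cM/\delta'\cM$ to $\tilde\Q^1$. On the central fiber its image is the image of $\Q\to\Q^1$. So it is surjective, by Nakayama's lemma. Thus $\cM/\delta\cM=\tilde\Q$, and the central fiber of $\cM$ is $\Q$.

The map $\cM/\delta'\cM\to\tilde\Q^1$ is now an isomorphism on the central fiber, and its target is flat over $A/\delta'$. Hence it is an isomorphism. For the ideal $I=\delta A/\delta\delta'A\simeq A/\delta'$, this says that $I\otimes\cM\to\cM$ is injective. Also $\cM/I\cM$ is flat over $A/\delta$. By the local flatness criterion, $\cM$ is flat over $A/\delta\delta'$.

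The universal property of $\cR$ now gives a holomorphic map $q':S^2\to\B$, vanishing at the base point, such that
$$f(x,q')\equiv0\ ,\qquad g(x,q',\cdot)\equiv g(x,q,\cdot)+\delta g^1\qquad{\rm mod}\ \delta\delta'\ .$$
Evaluate at $x_j^2$, where ${\rm med}\,|v_j^1-g^1|\le\delta'_j$. We get $D_j(q'(x_j^2))=O(\delta_j\delta_j')=o(\delta_j)$. This contradicts the minimality of $\delta_j$.

Step 4. {\it Conclusion.} Starting from $\E$ and iterating, we obtain an infinite chain $\Q\subsetneq\Q^1\subsetneq\Q^2\subsetneq\cdots$ of torsion-free sheaves of rank $r-k$, all with $\deg_0\le0$. An inclusion which is not an isomorphism in codimension 1 raises the degree by the volume of a non-zero effective divisor. These volumes have a positive lower bound. So from some point on, all terms have the same double dual. An increasing chain of coherent subsheaves of a coherent sheaf on a compact manifold is stationary. This is a contradiction.
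\end{proof}

\begin{thebibliography}{LZZ}

\bibitem[BS]{BS} I. Biswas, G. Schumacher, {\it The Weil-Petersson current for moduli of vector bundles and applications to orbifolds}, Ann. Fac. Sci. Toulouse Math. 25 (2016), 895--917.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, {\it Valuations and plurisubharmonic singularities}, Publ. RIMS 44 (2008), 449--494.

\bibitem[Br]{Br} L. Bruasse, {\it Harder-Narasimhan filtration on non K\"ahler manifolds}, Internat. J. Math. 12 (2001), 579--594.

\bibitem[BuS]{BuS} N. Buchdahl, G. Schumacher, {\it An analytic application of geometric invariant theory}, arXiv:2008.04625.

\bibitem[De1]{De1} J.-P. Demailly, {\it Cohomology of $q$-convex spaces in top degrees}, Math. Z. 204 (1990), 283--295.

\bibitem[De2]{De2} J.-P. Demailly, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

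\bibitem[Do]{Do} S. K. Donaldson, {\it Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem[GZ]{GZ} Q. Guan, X. Zhou, {\it A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015), 605--616.

\bibitem[HSU]{HSU} H. Hess, R. Schrader, D. A. Uhlenbrock, {\it Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37.

\bibitem[Ja]{Ja} A. Jacob, {\it Existence of approximate Hermitian-Einstein structures on semi-stable bundles}, Asian J. Math. 18 (2014); arXiv:1012.1888.

\bibitem[La]{La} S. G. Langton, {\it Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[LZZ]{LZZ} C. Li, C. Zhang, X. Zhang, {\it Mean curvature positivity and rational connectedness}, arXiv:2112.00488.

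\bibitem[LY]{LY} J. Li, S.-T. Yau, {\it Hermitian Yang-Mills connections on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific (1987), 560--573.

\bibitem[LT]{LT} M. L\"ubke, A. Teleman, {\it The Kobayashi-Hitchin correspondence}, World Scientific (1995).

\bibitem[NZ]{NZ} Y. Nie, X. Zhang, {\it Semistable Higgs bundles over compact Gauduchon manifolds}, J. Geom. Anal. 28 (2018), 627--642.

\bibitem[Po]{Po} G. Pourcin, {\it Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969), 451--459.

\bibitem[Si]{Si} C. Simpson, {\it Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[Sk]{Sk} H. Skoda, {\it Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. 66 (1982), 361--376.

\bibitem[Te]{Te} A. Teleman, {\it Families of holomorphic bundles}, Commun. Contemp. Math. 10 (2008); arXiv:0704.2629.

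\bibitem[To]{To} M. Toma, {\it Properness criteria for families of coherent analytic sheaves}, arXiv:1710.01484.

\bibitem[UY]{UY} K. Uhlenbeck, S.-T. Yau, {\it On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem[Zh]{Zh} K. Zhou, {\it Algebraic limits of Hermitian-Yang-Mills connections on K\"ahler surfaces}, arXiv:2610.01221.

\end{thebibliography}
\end{document}
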